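\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{definition}
\newtheorem{conj}[prop]{Conjecture}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\cB}{\mathcal B}
\newcommand{\ep}{\varepsilon}
\newcommand{\hc}{\hat c}
\newcommand{\tN}{\widetilde N}
\newcommand{\tn}{\widetilde\nabla}
\newcommand{\bangle}[1]{\langle #1\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}

\begin{document}

\title[A short proof of the polyhedron comparison theorem]{A short proof of the polyhedron comparison theorem for nonnegative scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li proved that a three-dimensional cone or prism with nonnegative scalar curvature and mean convex faces is flat if its dihedral angles do not exceed those of its Euclidean model, under some restrictions on the angles. We give a short proof, which needs no such restrictions and applies to all convex polyhedra of dimension at least three. The boundary is replaced by a potential for the Dirac operator on $\RR^n$, with one summand for each face. The dihedral angles then enter through a comparison of two Gram matrices, and the only index we need is that of the harmonic oscillator.
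\end{abstract}

\maketitle

\section{Introduction}

Comparison theorems express a curvature bound through quantities that can be measured without differentiating the metric. For sectional curvature the test figures are Alexandrov's triangles. For scalar curvature, Gromov \cite{Gromov} proposed to use polyhedra with mean convex faces, and to compare their dihedral angles with Euclidean ones. We work with the following class.

\begin{defi}\label{def.polyhedron}
Let $P\subset\RR^n$, $n\ge3$, be a compact convex polyhedron with nonempty interior and with codimension one faces $F_1',\dots,F_m'$. Let $M=\{u_1\le0,\dots,u_m\le0\}$ be a compact region in a smooth Riemannian $n$-manifold, where the $u_j$ are smooth, and put $F_j=M\cap\{u_j=0\}$. We say that $(M,g)$ is of $P$-type if:
\begin{enumerate}
\item at each $x\in M$, the differentials $du_j$ with $x\in F_j$ are pairwise linearly independent, and are all positive on some vector;
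\item there is a bi-Lipschitz map $\phi$ of $M$ onto $P$, with $\phi(F_j)=F_j'$, which is a diffeomorphism between the interiors.
\end{enumerate}
\end{defi}

This spells out the setting of \cite{Li}: the faces are smooth and meet at angles in $(0,\pi)$, and the tangent cones are convex polyhedral cones. (For local defining functions of such a region see \cite[Lemma 2.3]{WX}; they patch by a partition of unity.) The map $\phi$ need not be differentiable at the vertices, and when $n=3$ its Lipschitz bounds are not needed. Two faces are \emph{adjacent} if $F_i'\cap F_j'$ has codimension two. Their interior dihedral angle is denoted by $\measuredangle_{ij}$.

\begin{conj}[Dihedral rigidity, {\cite[Section 2.2]{Gromov}}]
A $P$-type polyhedron with nonnegative scalar curvature, mean convex faces and $\measuredangle_{ij}(M)\le\measuredangle_{ij}(P)$ is flat.
\end{conj}

Li \cite[Theorems 1.4 and 1.5]{Li} proved a comparison theorem and a rigidity theorem for three-dimensional cones and prisms, under additional angle conditions, by means of capillary minimal surfaces. Wang, Xie and Yu \cite{WXY,WXY3} treated the general conjecture through an index theory on polyhedral manifolds. Brendle \cite{Brendle} solved Dirac boundary value problems on smooth inner approximations of the polyhedron, and obtained the case of matching angles. Brendle and Wang \cite{BW} extended this method to acute angles, and Bi \cite{Bi} to all convex polyhedra. Wang and Xie \cite{WX} then combined Bi's smoothing with capillary hypersurfaces to treat maps of nonzero degree without a spin assumption.

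The purpose of this paper is to give a simpler proof of the following two statements.

\begin{theo}\label{theo.comparison}
Let $(M,g)$ be of $P$-type. Assume that $R(g)\ge0$, that every face is mean convex, and that $\measuredangle_{ij}(M)\le\measuredangle_{ij}(P)$ along all intersections of adjacent faces. Then none of these angle inequalities is strict at any point.
\end{theo}

\begin{theo}\label{theo.rigidity}
Under the same assumptions, $(M,g)$ is isometric to a convex polyhedron in $\RR^n$ with the same outward face normals as $P$.
\end{theo}

Taking for $P$ a cone or a prism in $\RR^3$ gives the two theorems of \cite{Li}, without the additional angle conditions. As in the proofs there, mean convexity is required of the bases as well as of the side faces.

The shortest earlier proof known to us is Bi's. It rounds the edges, builds a sphere-valued map on the rounded boundary, and compares the differential of this map with the mean curvature. It then uses the index theory of elliptic boundary problems, with estimates that are uniform over the approximating domains. None of these steps occurs below.

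Let us describe the argument. Write $\nu_j$ and $N_j$ for the outward unit normals of $F_j$ and $F_j'$. We place $M$ in $\RR^n$, choose functions $f_j\ge0$ which vanish on $M$ and are very large beyond the $j$th face, and set
\[
\Phi=\sum_jf_jN_j,\qquad V=\sum_jf_j\nu_j.
\]
The Dirac operator with potential $\Phi$ is a deformation of the harmonic oscillator, so it has a zero mode. If we complete the square in the Lichnerowicz formula using $V$, each face contributes its mean curvature and a nonnegative boundary term. The only interaction between different faces is
\begin{equation}\label{eq.gram}
|\Phi|^2-|V|^2=\sum_{i\ne j}f_if_j\big(N_i\cdot N_j-\bangle{\nu_i,\nu_j}\big).
\end{equation}
For adjacent faces, the angle hypothesis says exactly that the bracket is nonnegative. Nonadjacent faces may also meet, for instance at the apex of a cone. We handle them by tilting the $N_j$ towards a common direction, at a cost controlled by Hardy's inequality. In the limit the zero mode becomes parallel on $M$ and yields a parallel frame.

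Several ingredients are borrowed. Dirac operators with potentials go back to Callias \cite{Callias} and Witten \cite{Witten}; see \cite{CZ} for their use in scalar and mean curvature comparison. That a large exterior mass produces a boundary condition is familiar from the MIT bag model \cite{ALMR,MOP,Pankrashkin}. The condition which arises here is that of \cite{WXY,Brendle}, and the extraction of a parallel limit follows \cite{Brendle}. Contracting the normals to a common vector, and approximating by strict angle inequalities, are ideas of Wang, Xie and Yu \cite{WXY,WXY3}. Contracting them to the radial field on a logarithmic scale is due to Bi \cite{Bi}, and Lemma \ref{lemm.tilt} is a variant of his construction. What we add is the potential assembled face by face, and the use of \eqref{eq.gram} in place of any analysis at the edges.

Section 2 constructs the zero mode. Theorem \ref{theo.comparison} is proved in Section 3 and Theorem \ref{theo.rigidity} in Section 4. The appendix recalls two classical facts.

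\section{Existence and concentration}

In this section $g$ is a smooth metric on $\RR^n$ which is Euclidean outside a compact set, and $\|\cdot\|$ is the $L^2$ norm. With the operators $D$ and $\hc$ defined in Section 2.1, we prove:

\begin{theo}\label{theo.existence}
Let $\Psi:\RR^n\to\RR^n$ be Lipschitz, with $\Psi(x)=x$ outside a compact set. Let $\Xi:\RR^n\to\RR^n$ be bounded, measurable and compactly supported. Then for each $\lambda\ge1$ there is $\sigma\in H^1(\RR^n;\Lambda^*\RR^n)$ with
\[
\big(D+\hc(\lambda^2\Psi+\lambda\Xi)\big)\sigma=0,\qquad\|\sigma\|=1,\qquad\big\||\Psi|\sigma\big\|\le K\lambda^{-1},
\]
where $K$ does not depend on $\lambda$.
\end{theo}

\subsection{Preliminaries}
Tangent vectors, gradients, divergences and integrals refer to $g$. The position vector $x$, the normals $N_j$ and the potentials are regarded as elements of Euclidean space, with inner product $a\cdot b$.

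Fix the global orthonormal frame $e_k=g^{-1/2}\partial_k$. On the Euclidean vector space $\Lambda^*\RR^n$ define, for a tangent vector $Y$ and for $a\in\RR^n$,
\[
c(Y)=\sum_k\bangle{Y,e_k}(dx^k\wedge{}-\iota_{\partial_k}),\qquad\hc(a)=\sum_ka_k(dx^k\wedge{}+\iota_{\partial_k}).
\]
Then $c(Y)$ is skew with square $-|Y|^2$, and $\hc(a)$ is symmetric with square $|a|^2$. The two anticommute, so $c(Y)\hc(a)$ is symmetric, of norm $|Y||a|$. By a \emph{section} we mean a function with values in $\Lambda^*\RR^n$. The spin connection and the Dirac operator are
\[
\nabla_Ys=\partial_Ys+\frac14\sum_{k,l}\bangle{\nabla_Ye_k,e_l}c(e_k)c(e_l)s,\qquad D=\sum_kc(e_k)\nabla_{e_k}.
\]
This connection is metric, $c$ is parallel, and so is $\hc(a)$ for constant $a$. After complexification, $D$ is a direct sum of copies of the spinor Dirac operator. The Lichnerowicz formula \cite[Theorem II.8.8]{LM} therefore gives
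\begin{equation}\label{eq.lich}
\|Ds\|^2=\|\nabla s\|^2+\frac14\int R|s|^2
\end{equation}
for compactly supported smooth $s$.

Given a section $s$ and a Lipschitz function $a$ with values in $\RR^n$, define a vector field $X_a$ by
\begin{equation}\label{eq.X}
\bangle{X_a,Y}=-\bangle{c(Y)\hc(a)s,s}.
\end{equation}
Thus $|X_a|\le|a||s|^2$. By the symmetry and anticommutation just noted,
\[
\Div X_a=2\bangle{Ds,\hc(a)s}-\sum_k\bangle{c(e_k)\hc(\partial_{e_k}a)s,s},
\]
and hence
\begin{equation}\label{eq.div}
2\bangle{Ds,\hc(a)s}\ge\Div X_a-n|\nabla a||s|^2.
\end{equation}

\subsection{The zero mode}
A bounded operator between Hilbert spaces is \emph{semi-Fredholm} if it has closed range and finite-dimensional kernel. Its index, which may be $-\infty$, is unchanged by compact perturbations and is constant along norm-continuous paths of such operators \cite[Theorems IV.5.17 and IV.5.26]{Kato}.

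\begin{proof}[Proof of Theorem \ref{theo.existence}]
Let $\cB$ be the Hilbert space of sections $s\in H^1$ with $|x|s\in L^2$. Compactly supported smooth sections are dense in $\cB$, and the inclusion $\cB\subset L^2$ is compact. By \eqref{eq.lich} and \eqref{eq.div}, every $s\in\cB$ satisfies
\begin{equation}\label{eq.apriori}
\|(D+\lambda^2\hc(\Psi))s\|^2\ge\|\nabla s\|^2+\lambda^4\big\||\Psi|s\big\|^2-K_0\lambda^2\|s\|^2,
\end{equation}
where $K_0=\sup|R|+n\sup|\nabla\Psi|$.

Apply this with $\Psi=x$ to the metrics $(1-\tau)g+\tau g_{\mathrm{Euclid}}$, $0\le\tau\le1$, with Dirac operators $D_\tau$. Since $\cB\subset L^2$ is compact, it shows that
\[
D_\tau+\lambda^2\hc(x):\cB^{\mathrm{even}}\to(L^2)^{\mathrm{odd}}
\]
is a norm-continuous path of semi-Fredholm operators. At $\tau=1$ the index is $1$, by Lemma \ref{lemm.oscillator}. The operator in the theorem differs from the one at $\tau=0$ by a bounded multiplication operator, which is compact from $\cB$ to $L^2$. So it too has index $1$, and its kernel contains some $\sigma$ with $\|\sigma\|=1$.

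For $s=\sigma$ the left side of \eqref{eq.apriori} is at most $\lambda^2\sup|\Xi|^2$. This gives the last assertion, with $K^2=K_0+\sup|\Xi|^2$.
\end{proof}

\section{Non-rigid case}

From now on $(M,g)$ satisfies the assumptions of Theorem \ref{theo.comparison}. Put $\nu_j=\nabla u_j/|\nabla u_j|$. Mean convexity means that $\Div\nu_j\ge0$ on $F_j$. Since $\cos\measuredangle_{ij}(M)=-\bangle{\nu_i,\nu_j}$, the angle hypothesis reads
\begin{equation}\label{eq.angle}
|N_i-N_j|\le|\nu_i-\nu_j|\quad\text{on }F_i\cap F_j,\text{ for adjacent faces.}
\end{equation}
Both theorems follow from the next statement.

\begin{prop}\label{prop.frame}
There are parallel vector fields $X_a$ on $M$, depending linearly on $a\in\RR^n$, such that $\bangle{X_a,X_b}=a\cdot b$, and $X_{N_j}=\nu_j$ on $F_j$.
\end{prop}

\subsection{Placing the polyhedron in Euclidean space}
Condition (1) of Definition \ref{def.polyhedron} and a partition of unity give a compactly supported smooth vector field $Z$ with $\bangle{Z,\nu_j}\ge2$ on $F_j$ for every $j$. In coordinates which straighten $Z$, the region $M$ is locally the subgraph of a minimum of smooth functions. Hence it is a Lipschitz domain.

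Translate $P$ so that $0$ is an interior point. Then $N_j\cdot x$ is a positive constant on $F_j'$. For $\tau>0$, the flow $\Theta_\tau$ of $-Z$ maps $M$ into its interior. So $\phi\circ\Theta_\tau$ embeds a neighborhood of $M$ smoothly in $\RR^n$, and it tends to $\phi$ uniformly on $M$ as $\tau\to0$. Using this embedding with $\tau$ small, we may assume that
\[
M\subset\RR^n,\qquad0\in\mathring M,\qquad N_j\cdot x>0\ \text{ on }F_j.
\]
Extend $g$ from a neighborhood of $M$ to a metric on $\RR^n$ which is Euclidean outside a compact set. Fix a bounded neighborhood $U_0$ of $M$ so small that, for each $j$,
\begin{equation}\label{eq.U0}
du_j\ne0,\quad\bangle{Z,\nu_j}\ge1,\quad N_j\cdot x>0\qquad\text{on }\overline{U_0}\cap\{u_j\ge0\}.
\end{equation}
Below, $C$ denotes constants which are independent of the parameters $\ep$ and $\lambda$.

\subsection{Tilting the normals}
Let $S\subset\partial M$ be the preimage under $\phi$ of the union of the faces of $P$ of codimension at least three. When $n=3$ this is the set of vertices. Two nonadjacent faces can meet only in $S$. For $0<\ep<1$ define, using the Euclidean distance,
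\[
\delta=\ep^{2/\ep},\qquad r=\delta+\dist(x,S),\qquad t=\ep r^{-\ep},\qquad\tN_j=\frac{N_j+tx}{|N_j+tx|}.
\]
We consider $\tN_j$ only on $\overline{U_0}\cap\{u_j\ge0\}$. There $\tN_j\cdot x>0$. As $\ep\to0$, we have $t\to0$ and $\tN_j\to N_j$ at every point outside $S$. On $S$ we have $t=1/\ep$.

\begin{lemm}\label{lemm.tilt}
We have $|\nabla\tN_j|\le C\ep/r$. If $\ep$ is small, then $\tN_i\cdot\tN_j>\bangle{\nu_i,\nu_j}$ on $F_i\cap F_j$ for all $i\ne j$.
\end{lemm}

\begin{proof}
By \eqref{eq.U0}, $|N_j+tx|^2\ge1+t^2|x|^2$. Since $r$ is bounded on $U_0$,
\[
|\nabla\tN_j|\le\frac{|\nabla(tx)|}{\sqrt{1+t^2|x|^2}}\le C\Big(\frac{|\nabla t|}{t}+t\Big)\le\frac{C\ep}{r}.
\]
Nonzero vectors satisfy $|a-b|^2=(|a|-|b|)^2+|a||b|\big|\frac a{|a|}-\frac b{|b|}\big|^2$. Therefore
\[
|\tN_i-\tN_j|\le\frac{|N_i-N_j|}{\sqrt{1+t^2|x|^2}}\quad\text{on }F_i\cap F_j.
\]
For adjacent faces, the right side is strictly less than $|\nu_i-\nu_j|$ by \eqref{eq.angle}. For nonadjacent faces we are on $S$, so it is at most $C\ep$. On the other hand, $|\nu_i-\nu_j|$ has a positive minimum on $F_i\cap F_j$, by condition (1).
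\end{proof}

Fix a small $\ep$. As a neighborhood $U\subset U_0$ shrinks to $M$, the sets $U\cap\{u_j\ge0\}$ shrink to $F_j$, and the sets $U\cap\{u_i,u_j\ge0\}$ shrink to $F_i\cap F_j$. By compactness we can thus choose $U$, depending on $\ep$, on which
\begin{equation}\label{eq.U}
\begin{gathered}
R\ge-\ep,\qquad\Div\nu_j\ge-\ep\ \text{ where }u_j\ge0,\\
\tN_i\cdot\tN_j\ge\bangle{\nu_i,\nu_j}\ \text{ where }u_i,u_j\ge0.
\end{gathered}
\end{equation}

\subsection{The energy inequality}
For $\lambda\ge1$ define on $U$
\[
f_j=(\lambda+\lambda^2u_j)\mathbf 1_{\{u_j>0\}},\quad f=\sum_jf_j,\quad\Phi=\sum_jf_j\tN_j,\quad V=\sum_jf_j\nu_j,
\]
and put $\tn_Ys=\nabla_Ys+\bangle{V,Y}s$. On $M$ we have $f=0$ and $\tn=\nabla$. On $U\setminus M$ we have $f\ge\lambda$. Expanding the squares as in \eqref{eq.gram} and using \eqref{eq.U}, we find
\begin{equation}\label{eq.key}
|V|\le|\Phi|\quad\text{on }U.
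\end{equation}

In the next two lemmas, $s$ is an $H^1$ section with compact support in $U$. By density, we may assume in the proofs that $s$ is smooth. Set
\[
b_j(s)=|s|^2-\bangle{X_{\tN_j},\nu_j},
\]
which is nonnegative because $|X_{\tN_j}|\le|s|^2$.

\begin{lemm}\label{lemm.energy}
We have
\[
\|\tn s\|^2+\lambda\sum_j\int_{F_j}b_j(s)\le\|(D+\hc(\Phi))s\|^2+\ep\|s\|^2+C\ep\int\frac fr|s|^2.
\]
\end{lemm}

\begin{proof}
Expanding both squares and using \eqref{eq.lich},
\begin{multline*}
\|(D+\hc(\Phi))s\|^2-\|\tn s\|^2=\int\Big(\frac R4+|\Phi|^2-|V|^2\Big)|s|^2\\
+\sum_j\int f_j\Big(2\bangle{Ds,\hc(\tN_j)s}-\partial_{\nu_j}|s|^2\Big).
\end{multline*}
The first integral is at least $-\ep\|s\|^2$, by \eqref{eq.U} and \eqref{eq.key}. Put $Y_j=X_{\tN_j}-|s|^2\nu_j$. By \eqref{eq.div}, \eqref{eq.U} and Lemma \ref{lemm.tilt}, on $\{u_j>0\}$ we have
\begin{align*}
2\bangle{Ds,\hc(\tN_j)s}-\partial_{\nu_j}|s|^2&\ge\Div Y_j+\big(\Div\nu_j-n|\nabla\tN_j|\big)|s|^2\\
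&\ge\Div Y_j-\frac{C\ep}r|s|^2.
\end{align*}
Finally, $\bangle{Y_j,\nu_j}=-b_j(s)$, and the domain $U\cap\{u_j>0\}$ has outward normal $-\nu_j$ along the smooth hypersurface $\{u_j=0\}$. The divergence theorem gives
\[
\int f_j\Div Y_j=\lambda\int_{\{u_j=0\}}b_j(s)+\lambda^2\int_{\{u_j>0\}}|\nabla u_j|\,b_j(s)\ge\lambda\int_{F_j}b_j(s).\qedhere
\]
\end{proof}

\begin{lemm}\label{lemm.trace}
If $\lambda$ is large, depending only on $\ep$, then
\[
\int\frac fr|s|^2\le C\big(\|\tn s\|^2+\|s\|^2\big).
\]
\end{lemm}

\begin{proof}
Integrate the identity
\[
\Div\Big(\frac{|s|^2}rZ\Big)=|s|^2\Div\Big(\frac Zr\Big)+\frac2r\bangle{\tn_Zs,s}-\frac2r\bangle{V,Z}|s|^2
\]
over $U$. We have $\bangle{V,Z}\ge f$ by \eqref{eq.U0}, and $|\Div(Z/r)|\le Cr^{-2}$. Hence
\[
\int\frac fr|s|^2\le C_1\|\tn s\|^2+C_1\int_M\frac{|s|^2}{r^2}+C_1\int_{U\setminus M}\frac{|s|^2}{r^2},
\]
with $C_1$ independent of $\ep$ and $\lambda$. Since $\tn=\nabla$ on $M$, Hardy's inequality (Lemma \ref{lemm.hardy}) bounds the integral over $M$ by $C(\|\tn s\|^2+\|s\|^2)$. On $U\setminus M$ we have $r^{-2}\le(\lambda\delta)^{-1}f/r$. So the last term is absorbed by the left side once $\lambda\ge2C_1/\delta$.
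\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Proposition \ref{prop.frame}]
Keep $\ep$ fixed. Choose $\zeta,\eta\in C_c^\infty(U;[0,1])$ with $\zeta=1$ near $M$ and $\eta=1$ on $\spt\zeta$. Let
\[
\Psi=\eta\sum_j\max\{u_j,0\}\tN_j+(1-\eta)x,\qquad\Xi=\eta\sum_j\mathbf 1_{\{u_j>0\}}\tN_j.
\]
These maps do not depend on $\lambda$, and $\lambda^2\Psi+\lambda\Xi=\Phi$ on $\spt\zeta$. Outside $M$ we have $\Psi\cdot x>0$, so $|\Psi|$ has a positive lower bound on $\{\zeta\ne1\}$. The section $\sigma$ of Theorem \ref{theo.existence} therefore tends to zero in $L^2(\{\zeta\ne1\})$ as $\lambda\to\infty$. Moreover,
\[
(D+\hc(\Phi))(\zeta\sigma)=c(\nabla\zeta)\sigma.
\]
We can thus fix $\lambda\ge1/\ep$ so large that Lemma \ref{lemm.trace} applies and $s_\ep=\zeta\sigma/\|\zeta\sigma\|$ satisfies $\|(D+\hc(\Phi))s_\ep\|^2\le\ep$.

Lemmas \ref{lemm.energy} and \ref{lemm.trace} now give
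\[
\|\tn s_\ep\|^2+\sum_j\int_{F_j}b_j(s_\ep)\le C\ep\big(1+\|\tn s_\ep\|^2\big),
\]
so the left side is $O(\ep)$. Using Lemma \ref{lemm.trace} once more, we get $\lambda\int_{U\setminus M}|s_\ep|^2\le C$. Consequently, as $\ep\to0$,
\[
\int_M|s_\ep|^2\to1,\qquad\int_M|\nabla s_\ep|^2\to0,\qquad\int_{F_j}b_j(s_\ep)\to0.
\]
By Rellich's theorem, a subsequence converges in $H^1(M)$ to a section $s\ne0$ with $\nabla s=0$. This equation bounds all derivatives of $s$, so $s$ is smooth up to the boundary. The traces converge in $L^2(\partial M)$, and $\tN_j\to N_j$ boundedly almost everywhere on $F_j$. Hence the vector fields \eqref{eq.X} of $s$ satisfy $\bangle{X_{N_j},\nu_j}=|s|^2$ on $F_j$.

Rescale so that $|s|\equiv1$. For constant $a$, the field $X_a$ is parallel and $|X_a|\le|a|$. It follows that $X_{N_j}=\nu_j$ on $F_j$. The quadratic form $|a|^2-|X_a|^2$ is independent of the point of $M$, is nonnegative, and vanishes at each $N_j$. The zeros of a nonnegative quadratic form make up a subspace, and the $N_j$ span $\RR^n$ because $P$ is bounded. So the form vanishes identically.
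\end{proof}

\begin{proof}[Proof of Theorem \ref{theo.comparison}]
At every point of $F_i\cap F_j$, Proposition \ref{prop.frame} gives $\bangle{\nu_i,\nu_j}=\bangle{X_{N_i},X_{N_j}}=N_i\cdot N_j$.
\end{proof}

\section{Rigidity}

Proposition \ref{prop.frame} already shows that $g$ is flat and that the faces are totally geodesic. It remains to see that the developing map is an embedding.

\begin{proof}[Proof of Theorem \ref{theo.rigidity}]
The one-forms dual to the $X_a$ are parallel, hence closed, and $M$ is simply connected. So there is a smooth map $y:M\to\RR^n$ with $\nabla(a\cdot y)=X_a$ for all $a$. Its differential is an isometry at every point. On $F_j$ the gradient of $N_j\cdot y$ is $\nu_j$, so $N_j\cdot y$ equals a constant $h_j$ there.

Let $p\in\partial M$, and use a smooth extension of $y$ as a chart near $p$. In a small ball about $p$, the boundary of $M$ lies in the hyperplanes $\{N_j\cdot y=h_j\}$ with $p\in F_j$, all of which pass through $p$. Within this ball, $M$ is therefore a union of closed chambers cut out by these hyperplanes, and so is a cone with vertex $p$. It then coincides with its tangent cone, which by condition (1) is the convex set $\bigcap_{j:\,p\in F_j}\{N_j\cdot y\le h_j\}$.

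Thus every point of $M$ has a neighborhood which $y$ maps homeomorphically onto a convex set, preserving lengths. Any two points of $M$ are joined by a shortest path. Its image under $y$ is locally straight, and hence is a segment of the same length. This shows that $y$ preserves distances and that $y(M)$ is convex. The boundary of $y(M)$ is the union of the flat pieces $y(F_j)$, whose outward normals are the $N_j$. We conclude that $y$ is an isometry of $M$ onto the polyhedron $\bigcap_j\{N_j\cdot y\le h_j\}$.
\end{proof}

\appendix
\section{}

For completeness we include the two classical facts used above. The first is the model computation of \cite{Witten}.

\begin{lemm}\label{lemm.oscillator}
For the Euclidean metric and $\mu>0$, the operator $A=D+\mu\hc(x):\cB^{\mathrm{even}}\to(L^2)^{\mathrm{odd}}$ has index $1$.
\end{lemm}

\begin{proof}
On $p$-forms, $A^2=-\Delta+\mu^2|x|^2+\mu(2p-n)$. The Hermite functions give an orthonormal basis of eigenforms of $A^2$ in the Schwartz class, with eigenvalues $2\mu(k+p)$, $k=0,1,\dots$. The eigenvalue $0$ occurs only for the $0$-form $e^{-\mu|x|^2/2}$, which $A$ annihilates. Every other basis element $\omega$, with eigenvalue $\kappa>0$, can be written as $A(\kappa^{-1}A\omega)$. Since $A$ is symmetric, its kernel is orthogonal to these elements, and so is one-dimensional. The range contains all the odd basis elements and is closed by \eqref{eq.apriori}. Hence $A$ is onto.
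\end{proof}

\begin{lemm}\label{lemm.hardy}
Every $v\in H^1(M)$ satisfies $\int_M\dist(x,S)^{-2}v^2\le C\|v\|_{H^1(M)}^2$.
\end{lemm}

\begin{proof}
Hardy's inequality states that $\int|x|^{-2}v^2\le4\int|\nabla v|^2$ for $v\in H^1(\RR^3)$. When $n=3$, extend $v$ boundedly from the Lipschitz domain $M$ to $H^1(\RR^3)$, and apply this inequality at each vertex. When $n>3$, use the bi-Lipschitz map $\phi$ to reduce to $M=P$. Then $S$ lies in finitely many affine subspaces of codimension three. Extend $v$ to $H^1(\RR^n)$, and apply the same inequality on the three-dimensional slices normal to each subspace.
\end{proof}

\end{document}
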